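\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\q}{\mathfrak{q}}
\newcommand{\daha}{\mathcal{H}}
\newcommand{\rep}{\mathscr}
\newcommand{\Tq}{\mathscr{T}_{\q}}
\newcommand{\cZ}{\mathfrak{Z}}
\newcommand{\Ures}{\overline{\mathscr{U}}_{\q}s\ell(2)}
\newcommand{\modS}{\mathscr{S}}
\newcommand{\oC}{\mathbb{C}}
\newcommand{\oZ}{\mathbb{Z}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\dd}{\boldsymbol{d}}
\newcommand{\gauss}{\boldsymbol{v}}
\newcommand{\idem}{\boldsymbol{e}}
\newcommand{\nilp}{\boldsymbol{w}}
\newcommand{\cas}{\boldsymbol{C}}
\newcommand{\drin}{\boldsymbol{\chi}}
\newcommand{\rad}{\widehat{\boldsymbol{\phi}}{}}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}

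\begin{document}

\title[DAHA and the quantum group center]{Double affine Hecke algebra
  and the center of $\Ures$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Mutafyan and Tipunin that
  realizes the center of $\Ures$, with its modular group action, as the
  symmetrization of a representation of the double affine Hecke algebra.
  The Fourier operator is obtained from a three-term recursion and the
  Fourier transform on $\oZ/2p$.
\end{abstract}

\maketitle

\section{Introduction}
The center of the restricted quantum group $\Ures$ carries a modular
group action of the type introduced in~\cite{LM,Kerler}. It was shown
in~\cite{FGST} that this action is equivalent to the one on the extended
characters of the $(1,p)$ logarithmic model, and that the center contains
the Verlinde algebra of the model (see also the review~\cite{Sem}).
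Following a suggestion of Cherednik, Mutafyan and Tipunin~\cite{MT}
recovered these structures from a representation $\rep{Z}$ of the double
affine Hecke algebra (DAHA).

The laborious part of~\cite{MT} is the Fourier operator $\modS$. It is
defined there by expanding a Jordan basis of $Y$ in a Jordan basis of
$X$, and its square is found by evaluating a list of trigonometric sums.
We need neither the expansion nor the sums. On the symmetric part of
$\rep{Z}$, we write $\modS$ in a form that is visibly an involution, and
a formal argument then extends it to all of $\rep{Z}$. From~\cite{MT} we
take only definitions. The quantum group enters only in the last step,
through the same description of its center~\cite{FGST} that is used
in~\cite{MT}.

\subsection{DAHA}
Fix an integer $p\geq3$ and put $\q^{1/2}=e^{i\pi/2p}$. The algebra
$\daha$ has invertible generators $X$, $Y$, $T$ and relations
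\begin{equation}\label{rel}
  TXT=X^{-1},\quad TY^{-1}T=Y,\quad XY=\q YXT^2,\quad
  (T-\q)(T+\q^{-1})=0.
\end{equation}
If we write $Y=-\Pi T$, the two middle relations become
\begin{equation}\label{relPi}
  \Pi^2=1,\qquad \Pi X\Pi=\q X^{-1}.
\end{equation}
The modular group acts projectively on $\daha$~\cite{Ch} through two
automorphisms fixing~$T$,
\begin{equation*}
  \tau_+:\ X\mapsto X,\ \ Y\mapsto\q^{-1/2}XY,\qquad
  \sigma:\ X\mapsto Y^{-1},\ \ Y\mapsto XT^2.
\end{equation*}
By~\eqref{rel}, $\sigma^2(h)=T^{-1}hT$ for all $h\in\daha$.

\subsection{The representation}
The $(6p-4)$-dimensional space $\rep{Z}$ has a basis $e_j$, $w_j$
($j\in\oZ/2p$) and $m_j$ ($j\neq0,1,p,p+1$). To treat all indices at
once, we set
\begin{equation}\label{conv}
  m_0=w_0,\qquad m_1=-w_1,\qquad m_p=m_{p+1}=0.
\end{equation}
The action of $\daha$ is given in Sec.~\ref{sec:rep}. The space
$\rep{Z}$ is also a commutative algebra with unit $\one=\sum_je_j$: the
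$e_j$ are orthogonal idempotents, $e_jw_j=w_j$, $e_jm_j=m_j$, and all
other products of basis vectors vanish. We single out the vector
\begin{equation*}
  \dd=\frac{(-1)^pp\sqrt{2p}}{\q-\q^{-1}}\,m_{p-1}
\end{equation*}
and the Gaussian element
\begin{equation}\label{gauss}
  \gauss=\sum_{k=1-p}^{p}g_k\,(e_{p+k}-k\,w_{p+k}+p\,m_{p+k}),\qquad
  g_k=(-1)^{k+1}\q^{(1-k^2)/2},
\end{equation}
which acts on $\rep{Z}$ by multiplication.

\subsection{Symmetrization}
Let $\Tq$ be the eigenspace of $T$ in $\rep{Z}$ with eigenvalue $\q$, and
put $C=-(X+X^{-1})$ and $H=-(Y+Y^{-1})$. Let $\cZ$ be the center of
$\Ures$. For $1\leq s\leq p$, let $\rad^\pm(s),\drin^\pm(s)\in\cZ$ be the
Radford and Drinfeld images of the irreducible characters, and set
$\rad^\pm(0)=\drin^\pm(0)=0$.

\begin{Thm}\label{main}
  There is a unique invertible operator $\modS$ on $\rep{Z}$ such that
  $\modS h\modS^{-1}=\sigma(h)$ for all $h\in\daha$ and
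  $\modS\dd=\one$. We have $\modS^2=\q T^{-1}$ and
  $\gauss^{-1}h\gauss=\tau_+(h)$, and $(\gauss\modS)^3$ is a scalar
  multiple of $\modS^2$. The subspace $\Tq$ is a subalgebra stable under
  $\modS$, $\gauss$, $C$, and $H$, and there is a map
  $\iota:\cZ\to\Tq$ with the following properties.
  \begin{itemize}
  \item It is an isomorphism of commutative algebras and of
    $SL(2,\oZ)$ representations.
  \item The eigenvalues of $C$ and of $H$ on $\Tq$ are $\q^s+\q^{-s}$,
    $0\leq s\leq p$. The corresponding eigenspace is spanned by
    $\iota\rad^+(s)$ and $\iota\rad^-(p-s)$ for $C$, and by
    $\iota\drin^+(s)$ and $\iota\drin^-(p-s)$ for $H$.
  \item It takes the ribbon element to $\gauss$.
  \end{itemize}
\end{Thm}

The Fourier operator of~\cite{MT} also implements $\sigma$ and sends
$\dd$ to $\one$, so it is our $\modS$. The Gaussian displayed in the
Introduction to the arXiv version of~\cite{MT} equals
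$-\q^{-p^2/2}\gauss$. The constant has no effect on conjugation, but it
must be removed, as in~\eqref{gauss}, to obtain exactly the ribbon
element.

We construct $\rep{Z}$ in Sec.~\ref{sec:rep} and an involution of $\Tq$
in Sec.~\ref{sec:sym}. The involution is extended to $\rep{Z}$ in
Sec.~\ref{sec:mod} and compared with the quantum group in
Sec.~\ref{sec:proof}.

\subsection{Notation}
We write
\begin{equation*}
  [s]=\frac{\q^s-\q^{-s}}{\q-\q^{-1}},\qquad
  U_s=\frac{X^s-X^{-s}}{X-X^{-1}},\qquad
  T_+=T+\q^{-1},
\end{equation*}
and $\Lambda=\oC[X+X^{-1}]$ for the ring of symmetric Laurent
polynomials. For a representation $N$ of $\daha$, the $\q$-eigenspace of
$T$ is denoted by $N_\q$. Since $\q+\q^{-1}\neq0$, the operator
$T_+/(\q+\q^{-1})$ is a projector onto $N_\q$. Hence $N_\q=T_+N$, and the
functor $N\mapsto N_\q$ is exact.

\section{Representation}\label{sec:rep}
\subsection{Reduction to the symmetric part}
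The following lemma is an elementary case of the familiar Morita
equivalence between a DAHA and its spherical subalgebra (cf.~\cite{VV}).

\begin{lemma}\label{lem:morita}
  If a homomorphism of $\daha$-representations is zero, or bijective, on
  the $\q$-eigenspaces of $T$, then it is zero, or bijective,
  respectively.
\end{lemma}
\begin{proof}
  Passing to the image, kernel, and cokernel, we need only show that
  $N_\q=0$ implies $N=0$. On such an $N$ we have $T=-\q^{-1}$, so
  $TXT=X^{-1}$ gives $X^2=\q^2$. Conjugating by $\Pi$ gives $1=\q^2$ on
  $N$. Hence $N=0$.
\end{proof}

\subsection{Polynomial representation}
For a Laurent polynomial $f$, relations~\eqref{rel} give
\begin{equation}\label{bern}
  Tf(X)=f(X^{-1})T+(\q-\q^{-1})\frac{f(X^{-1})-f(X)}{X^2-1}.
\end{equation}
Thus for $f\in\Lambda$ the element $f(X)$ commutes with $T$, and so does
$f(Y)=\sigma(f(X))$. Moreover, $\sigma(f(Y))=T^{-1}f(X)T=f(X)$.

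The polynomial representation $\rep{P}=\oC[X,X^{-1}]$ \cite{Ch} is
generated by the vector $1$, with $T1=\q$ and $\Pi1=1$. Explicitly, $X$
acts by multiplication, $(\Pi f)(X)=f(\q X^{-1})$, and
\begin{equation}\label{poly}
  T_+f=\frac{F(X)-F(X^{-1})}{X-X^{-1}},\qquad
  \text{where }F=(\q^{-1}X-\q X^{-1})f.
\end{equation}
In particular, $\rep{P}_\q=\Lambda$.

\begin{lemma}\label{lem:cyclic}
  Let $a$ be a vector in a representation of $\daha$ with $Ta=\q a$.
  \begin{enumerate}
  \item If $\Pi a=a$, then $(\daha a)_\q=\{f(X)a:f\in\Lambda\}$.
  \item If $Xa=-\q^{-1}a$, then $(\daha a)_\q=\{f(Y)a:f\in\Lambda\}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  In case (1), the map $f\mapsto f(X)a$ is a homomorphism of $\rep{P}$
  onto $\daha a$ by~\eqref{relPi} and~\eqref{bern}. In case (2), $a$ is
  fixed by $\sigma(\Pi)=-XT$, so (1) applies to the representation
  twisted by $\sigma$.
\end{proof}

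The polynomial $(X^p-X^{-p})^2$ is symmetric and $\Pi$-invariant, so the
quotient algebra $V=\rep{P}/(X^p-X^{-p})^2$ is a representation (denoted
by $V^{-2}$ in~\cite{Ch,MT}). A class in $V$ is a collection of first
order jets at the points $\q^j$, and we define the basis $e_j$, $w_j$ by
\begin{equation}\label{jets}
  f=\sum_{j\in\oZ/2p}\bigl(f(\q^j)\,e_j+\q^jf'(\q^j)\,w_j\bigr).
\end{equation}
The substitution $X\mapsto X^{-1}$ sends $e_j$ to $e_{-j}$ and $w_j$ to
$-w_{-j}$, while $\Pi e_j=e_{1-j}$ and $\Pi w_j=-w_{1-j}$. With
$c_j=[j-1]/[j]$, formula~\eqref{poly} gives
\begin{equation}\label{Tw}
  T_+w_j=c_j(w_j-w_{-j})\quad(j\neq0,p),\qquad
  T_+w_0=-(\q-\q^{-1})e_0.
\end{equation}
For the second equality, put $X=e^t$. Near $t=0$ we have $w_0=t+O(t^2)$,
so the odd part of $F$ is $-(\q-\q^{-1})t+O(t^3)$.

\subsection{The representation $\rep{Z}$}
We extend the action from $V$ to $\rep{Z}$ by
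\begin{equation}\label{mact}
  Xm_j=\q^jm_j,\qquad \Pi m_j=m_{1-j},\qquad
  T_+m_j=c_j(m_j+m_{-j})\quad(j\neq0,p).
\end{equation}
These formulas are also true for the vectors~\eqref{conv}, because
$c_1=c_{p+1}=0$. Written in terms of $T$ and $Y=-\Pi T$, they are the
formulas of~\cite[Sec.~2.2]{MT}.

\begin{lemma}
  Formulas~\eqref{mact} make $\rep{Z}$ a representation of $\daha$.
\end{lemma}
\begin{proof}
  Relations~\eqref{relPi} are immediate. For $1\leq j\leq p-1$, the span
  of $w_j$ and $w_{-j}$ is stable under $X$ and $T$. By~\eqref{Tw}
  and~\eqref{mact}, the map $w_j\mapsto m_j$, $w_{-j}\mapsto-m_{-j}$
  commutes with both operators. So the relations involving only $X$ and
  $T$, which hold in $V$, hold on $m_{\pm j}$.
\end{proof}

We note that $V$ is a subalgebra of $\rep{Z}$, that $X$ acts on $\rep{Z}$
as multiplication by the element $X\in V$, and that $\Pi$ is an algebra
automorphism of $\rep{Z}$.

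\section{Eigenspace of $T$ with eigenvalue $\q$}\label{sec:sym}
\subsection{A basis}
The $2p$-dimensional space $V_\q$ is the image of $\Lambda$, that is, the
fixed space of $X\mapsto X^{-1}$ in $V$. Since $c_j$ and $c_{-j}$ never
vanish together, $\Tq=T_+\rep{Z}$ has the basis
\begin{equation}\label{basis}
  e_0,\quad e_p,\quad e_{p+s}+e_{p-s},\quad w_{p+s}-w_{p-s},\quad
  n_s=m_{p+s}+m_{p-s}\qquad(1\leq s\leq p-1).
\end{equation}

\begin{lemma}\label{lem:mult}
  Multiplication by any $a\in\Tq$ commutes with $T$. In particular,
  $\Tq$ is a subalgebra.
\end{lemma}
\begin{proof}
  For $f\in V$, identity~\eqref{bern} gives
  $T(af)=Tf(X)a=(Tf)(X)a=a\,Tf$. On the $T$-stable span of $m_j$ and
  $m_{-j}$, $j\neq0,p$, multiplication by $a$ is a scalar, because $e_j$
  and $e_{-j}$ enter $a$ with equal coefficients.
\end{proof}

\subsection{The action of $Y+Y^{-1}$}
Since $\q+T^{-1}=T_+$, on any $\q$-eigenspace of $T$ we have
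\begin{equation}\label{L}
  Y+Y^{-1}=-\q\Pi-T^{-1}\Pi=-T_+\Pi.
\end{equation}
Put $\phi_0=0$, $\phi_p=p\sqrt{2p}\,e_0$, and
\begin{equation*}
  \phi_s=\xi_sn_s,\qquad
  \xi_s=\frac{(-1)^{p+s+1}p\sqrt{2p}}{\q^s-\q^{-s}}
  \qquad(1\leq s\leq p-1).
\end{equation*}
Then $\phi_1=\dd$.

\begin{lemma}\label{lem:cheb}
  $U_s(Y)\dd=\phi_s$ for $1\leq s\leq p$.
\end{lemma}
\begin{proof}
  By the Chebyshev recursion, it suffices to show that
  $(Y+Y^{-1})\phi_s=\phi_{s+1}+\phi_{s-1}$ for $1\leq s\leq p-1$. Since
  $\Pi n_s=m_{p+1+s}+m_{p+1-s}$, this follows from~\eqref{L} and
  \begin{equation*}
    -\xi_s\,T_+m_{p+1\pm s}=\phi_{s\pm1}.
  \end{equation*}
  If $1\leq s\pm1\leq p-1$, the last equality is~\eqref{mact}, because
  $c_{p+1\pm s}=[s]/[s\pm1]=-\xi_{s\pm1}/\xi_s$. If $s-1=0$, it holds
  because $m_p=0$. If $s+1=p$, it follows from $m_0=w_0$, \eqref{Tw}, and
  $\xi_{p-1}=p\sqrt{2p}/(\q-\q^{-1})$.
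\end{proof}

Next we treat the multiples of $U_p$. Let $\theta_j=U_pe_j$.
By~\eqref{jets},
\begin{equation}\label{theta}
  \theta_0=p\,e_0,\qquad \theta_p=(-1)^{p+1}p\,e_p,\qquad
  \theta_j=\frac{2p\,(-1)^j}{\q^j-\q^{-j}}\,w_j\quad(j\neq0,p).
\end{equation}
For an even function $\alpha$ on $\oZ/2p$, put
\begin{equation*}
  \theta(\alpha)=\sum_j\alpha(j)\,\theta_j,\qquad
  \widehat\alpha(j)=\frac1{\sqrt{2p}}\sum_{k\in\oZ/2p}\q^{jk}\alpha(k).
\end{equation*}
The map $\theta$ is injective, and $\alpha\mapsto\widehat\alpha$ is an
involution on even functions by Fourier inversion.

\begin{lemma}\label{lem:dft}
  Let $f\in\Lambda$ and $\alpha(j)=f(\q^j)$. Then
  \begin{equation*}
    (U_pf)(X)\one=\theta(\alpha),\qquad
    (U_pf)(Y)\dd=\theta(\widehat\alpha).
  \end{equation*}
\end{lemma}
\begin{proof}
  The first equality follows from~\eqref{jets}, since $U_pw_j=0$ for
  $j\neq0,p$ and $f'(\pm1)=0$.

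  For the second, apply~\eqref{poly} to $\Pi(U_pf)=(U_pf)(\q^{-1}X)$.
  Here $F=-(X^p-X^{-p})f(\q^{-1}X)$, so~\eqref{L} gives
  \begin{equation*}
    (Y+Y^{-1})(U_pf)=U_p\cdot\bigl(f(\q X)+f(\q^{-1}X)\bigr).
  \end{equation*}
  Every even function comes from some $f\in\Lambda$. Hence, under
  $\theta$, the operator $Y+Y^{-1}$ acts on even functions as the sum of
  the shifts by $1$ and $-1$. This sum is the Fourier transform of
  multiplication by $\q^j+\q^{-j}$. Therefore, if the second equality
  holds for $f$, it holds for $(X+X^{-1})f$. For $f=1$ it reads
  $U_p(Y)\dd=\sqrt{2p}\,\theta_0=\phi_p$, which is Lemma~\ref{lem:cheb}.
\end{proof}

\subsection{The involution}
Division with remainder by $U_p$ shows that $\Lambda$ is spanned by
$U_1,\dots,U_{p-1}$ and $U_p\Lambda$. The image of $U_p\Lambda$ in $V$ is
the $(p+1)$-dimensional space $\Theta$ of all vectors $\theta(\alpha)$.
Since $\dim V_\q=2p$, we obtain from~\eqref{basis} that
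\begin{equation}\label{decomp}
  \Tq=\bigoplus_{s=1}^{p-1}\oC\,U_s\ \oplus\ \Theta\ \oplus\
  \bigoplus_{s=1}^{p-1}\oC\,\phi_s.
\end{equation}
We define an involution $\modS_0$ of $\Tq$ by
\begin{equation}\label{S0}
  U_s\longleftrightarrow\phi_s\quad(1\leq s\leq p-1),\qquad
  \theta(\alpha)\longleftrightarrow\theta(\widehat\alpha).
\end{equation}

\begin{prop}\label{prop:S0}
  Every vector of $\Tq$ has the form $f(X)\one+g(Y)\dd$ with
  $f,g\in\Lambda$, and
  \begin{equation*}
    \modS_0\bigl(f(X)\one+g(Y)\dd\bigr)=f(Y)\dd+g(X)\one.
  \end{equation*}
\end{prop}
\begin{proof}
  The first claim follows from~\eqref{decomp} and Lemma~\ref{lem:cheb}.
  The equality $\modS_0(f(X)\one)=f(Y)\dd$ holds for
  $f=U_1,\dots,U_{p-1}$ by Lemma~\ref{lem:cheb} and for $f\in U_p\Lambda$
  by Lemma~\ref{lem:dft}, hence for all $f\in\Lambda$. The term with $g$
  follows from $\modS_0^2=1$.
\end{proof}

\section{$PSL(2,\oZ)$ action in $\rep{Z}$}\label{sec:mod}
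\subsection{The automorphism $\sigma$}
We extend $\modS_0$ to $\rep{Z}$ by constructing the graph of the
extension.

\begin{prop}\label{prop:S}
  The involution $\modS_0$ extends to an invertible operator $\modS$ on
  $\rep{Z}$ with $\modS h\modS^{-1}=\sigma(h)$ and $\modS^2=\q T^{-1}$.
\end{prop}
\begin{proof}
  Let $\rep{Z}^\sigma$ be the space $\rep{Z}$ with $h\in\daha$ acting as
  $\sigma(h)$. Let $\Gamma\subset\rep{Z}\oplus\rep{Z}^\sigma$ be the
  subrepresentation generated by
  \begin{equation*}
    a=(\one,\dd),\qquad b=(\dd,\one).
  \end{equation*}
  Both $\one$ and $\dd$ lie in $\Tq$, and
  \begin{equation*}
    \Pi\one=\one,\qquad Y^{-1}\one=-\q^{-1}\one,\qquad
    X\dd=-\q^{-1}\dd.
  \end{equation*}
  Since $\sigma(\Pi)=-XT$ and $\sigma(X)=Y^{-1}$, we get $\Pi a=a$ and
  $Xb=-\q^{-1}b$. By Lemma~\ref{lem:cyclic}, $\Gamma_\q$ consists of the
  vectors
  \begin{equation*}
    f(X)a+g(Y)b=\bigl(f(X)\one+g(Y)\dd,\ f(Y)\dd+g(X)\one\bigr),
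    \qquad f,g\in\Lambda.
  \end{equation*}
  By Proposition~\ref{prop:S0}, this is the graph of $\modS_0$. So the
  projections of $\Gamma$ to $\rep{Z}$ and to $\rep{Z}^\sigma$ are
  bijective on $\q$-eigenspaces, and hence bijective by
  Lemma~\ref{lem:morita}. Thus $\Gamma$ is the graph of an isomorphism
  $\modS:\rep{Z}\to\rep{Z}^\sigma$ that extends $\modS_0$.

  Because $\sigma^2(h)=T^{-1}hT$, the operator $T\modS^2-\q$ commutes
  with $\daha$. It vanishes on $\Tq$, so it is zero by
  Lemma~\ref{lem:morita}.
\end{proof}

We have $\modS\dd=\one$ by~\eqref{S0}. The uniqueness of $\modS$ in
Theorem~\ref{main} follows from the next lemma.

\begin{lemma}\label{lem:schur}
  An operator $A$ on $\rep{Z}$ that commutes with $\daha$ is a scalar.
\end{lemma}
\begin{proof}
  The eigenspace of $X$ containing $\dd$ is spanned by $w_{p-1}$ and
  $m_{p-1}$. By~\eqref{basis}, it meets $\Tq$ in $\oC\dd$, so
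  $A\dd=\lambda\dd$. The same argument for $\modS^{-1}A\modS$ gives
  $A\one=\lambda'\one$. The nonzero vector $U_p(Y)\dd=\phi_p$ lies in
  $V=\daha\one$, so $\lambda=\lambda'$. Then $A-\lambda$ vanishes on
  $\Tq$ by Proposition~\ref{prop:S0}, and on $\rep{Z}$ by
  Lemma~\ref{lem:morita}.
\end{proof}

\subsection{The automorphism $\tau_+$}
Combining the terms with $k=\pm s$ in~\eqref{gauss} and
using~\eqref{conv}, we see that $\gauss$ is an invertible element of
$\Tq$:
\begin{equation}\label{gauss2}
  \gauss=g_0e_p+g_pe_0+\sum_{s=1}^{p-1}g_s
  \bigl(e_{p+s}+e_{p-s}-s(w_{p+s}-w_{p-s})+p\,n_s\bigr).
\end{equation}

\begin{prop}\label{prop:v}
  We have $\gauss^{-1}h\gauss=\tau_+(h)$ for $h\in\daha$, and
  $(\gauss\modS)^3$ is a scalar multiple of $\modS^2$.
\end{prop}
\begin{proof}
  Multiplication by $\gauss$ commutes with $X$, and with $T$ by
  Lemma~\ref{lem:mult}. Replacing $k$ with $1-k$ in~\eqref{gauss} and
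  using $g_{1-k}=\q^{p+k-1/2}g_k$, we find
  \begin{equation*}
    \Pi(\gauss)=\sum_{k=1-p}^{p}g_{1-k}
    \bigl(e_{p+k}+(1-k)w_{p+k}+p\,m_{p+k}\bigr)=\q^{-1/2}X\gauss.
  \end{equation*}
  As $\Pi$ is an algebra automorphism,
  $\gauss^{-1}\Pi\gauss=\q^{-1/2}X\Pi$. This proves the first claim.

  Conjugation by $\gauss\modS$ is $\rho=\tau_+^{-1}\sigma$, which sends
  $Y$ to $XT^2$ and $X$ to $\q^{-1/2}Y^{-1}X$. By~\eqref{rel},
  \begin{equation*}
    \rho^3(Y)=\q^{-1}T^{-2}X^{-1}Y^{-1}XT^2=Y^{-1}T^2=T^{-1}YT.
  \end{equation*}
  Applying $\rho$ once more gives $\rho^3(X)=T^{-1}XT$. So
  $\rho^3=\sigma^2$, and Lemma~\ref{lem:schur} applies to
  $\modS^{-2}(\gauss\modS)^3$.
\end{proof}

On $\Tq$, therefore, $\modS^2=1$ and $(\gauss\modS)^3$ is a scalar. Thus
$\modS$ and a constant multiple of $\gauss$ define a representation of
the modular group on $\Tq$.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}
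It remains to construct $\iota$.

\subsection{The center of $\Ures$}
We use the following facts from \cite[Secs.~3--5 and App.~D]{FGST}.
\begin{enumerate}
\item[(a)] $\cZ$ has a basis $\idem_s$ ($0\leq s\leq p$), $\nilp^\pm_s$
  ($1\leq s\leq p-1$). The $\idem_s$ are orthogonal idempotents,
  $\idem_s\nilp_s^\pm=\nilp_s^\pm$, and all other products vanish. The
  Casimir element $\cas=(\q-\q^{-1})^2EF+\q^{-1}K+\q K^{-1}$, written in
  the standard generators, equals
  \begin{equation*}
    \cas=\sum_{s=0}^p(\q^s+\q^{-s})\idem_s
    +(\q-\q^{-1})^2\sum_{s=1}^{p-1}(\nilp_s^++\nilp_s^-).
  \end{equation*}
\item[(b)] With $\omega_s=(-1)^{p+s+1}p\sqrt{2p}/[s]^2$, the Radford
  images are
  \begin{gather*}
    \rad^+(s)=\omega_s\nilp^+_s,\qquad
    \rad^-(p-s)=\omega_s\nilp^-_s\qquad(1\leq s\leq p-1),\\
    \rad^+(p)=p\sqrt{2p}\,\idem_p,\qquad
    \rad^-(p)=(-1)^{p+1}p\sqrt{2p}\,\idem_0.
  \end{gather*}
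\item[(c)] The Drinfeld images $\drin^+(s)$ and $\drin^-(s)$ are the
  values of $U_s$ and $\frac12(U_{p+s}-U_{p-s})$ at $X+X^{-1}=-\cas$.
\item[(d)] The ribbon element is
  \begin{equation*}
    \sum_{s=0}^pg_s\idem_s+\sum_{s=1}^{p-1}\frac{g_s}{\xi_s}
    \bigl((p-s)\rad^+(s)-s\,\rad^-(p-s)\bigr).
  \end{equation*}
\item[(e)] The $SL(2,\oZ)$ action is generated by an involution
  $\modS_\cZ$ with $\modS_\cZ\drin^\pm(s)=\rad^\pm(s)$ and by a constant
  multiple of the operator of multiplication by the ribbon element.
\end{enumerate}
Some conventions take the inverse or the $\modS_\cZ$-conjugate of the
second operator as the generator. Our map intertwines both operators, so
any convention may be used, provided it is the same in $\cZ$ and $\Tq$.

\subsection{The multiplication and the ribbon element}
We define $\iota$ as in~\cite{MT}: $\iota\idem_0=e_p$,
$\iota\idem_p=e_0$, and for $1\leq s\leq p-1$,
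\begin{gather*}
  \iota\idem_s=e_{p+s}+e_{p-s},\qquad
  \iota\nilp_s^+=\frac{[s]}{\q-\q^{-1}}\,n_s,\\
  \iota(\nilp_s^++\nilp_s^-)=\frac{[s]}{\q-\q^{-1}}\,(w_{p+s}-w_{p-s}).
\end{gather*}
By (a) and~\eqref{basis}, $\iota$ is an algebra isomorphism, and
$\iota\cas=-(X+X^{-1})$ by~\eqref{jets}. From (b),
\begin{equation}\label{radford}
  \begin{aligned}
    \iota\rad^+(s)&=\phi_s&&(1\leq s\leq p),\\
    \iota\bigl(\rad^+(s)+\rad^-(p-s)\bigr)&=\xi_s(w_{p+s}-w_{p-s})
    &&(1\leq s\leq p-1).
  \end{aligned}
\end{equation}
Substituting this into (d) gives~\eqref{gauss2}. So $\iota$ takes the
ribbon element to $\gauss$.

\subsection{The $SL(2,\oZ)$ action}
By (c), $\iota\drin^+(s)=U_s$. Proposition~\ref{prop:S0} and
Lemma~\ref{lem:cheb} give $\modS\iota\drin^+(s)=\phi_s=\iota\rad^+(s)$
for $1\leq s\leq p$. For $1\leq k\leq p$, again by (c),
\begin{equation*}
  \iota\bigl(\drin^+(p-k)+\drin^-(k)\bigr)
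  =\tfrac12(U_{p+k}+U_{p-k})=\tfrac12U_p\cdot(X^k+X^{-k}).
\end{equation*}
This is $\theta(\alpha)$ with $\alpha(j)=\frac12(\q^{jk}+\q^{-jk})$. So
$\modS$ takes it to
\begin{equation*}
  \theta(\widehat\alpha)=\tfrac12\sqrt{2p}\,(\theta_k+\theta_{-k})
  =\iota\bigl(\rad^+(p-k)+\rad^-(k)\bigr),
\end{equation*}
where the last equality follows from~\eqref{theta}, together
with~\eqref{radford} for $k<p$ and with (b) for $k=p$. Hence
\begin{equation}\label{exchange}
  \modS\,\iota\drin^\pm(s)=\iota\rad^\pm(s),\qquad1\leq s\leq p.
\end{equation}
Both $\modS|_{\Tq}$ and $\modS_\cZ$ are involutions, so $\modS\iota$ and
$\iota\modS_\cZ$ agree on all Drinfeld and Radford images. These span
$\cZ$ by~\eqref{decomp}. Therefore $\modS\iota=\iota\modS_\cZ$. Since
$\iota$ also intertwines the ribbon element with $\gauss$, it is an
isomorphism of $SL(2,\oZ)$ representations.

\subsection{The eigenvectors}
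Under $\iota$, the operator $C$ is multiplication by $\cas$. By (a) and
(b), its eigenvalues are the distinct numbers $\q^s+\q^{-s}$,
$0\leq s\leq p$, and the corresponding eigenspace is spanned by
$\rad^+(s)$ and $\rad^-(p-s)$. The claim for $H=\modS C\modS^{-1}$
follows from~\eqref{exchange}. This completes the proof.\qed

\section{Discussion}
The proof rests on the symmetry between the two generators $\one$ and
$\dd$ of $\rep{Z}$, which $\modS$ exchanges. The symmetric parts of
$\daha\one$ and $\daha\dd$ are the spans of the Drinfeld and the Radford
images. They overlap in $\Theta$, and only there is a consistency check
needed. That check is Fourier inversion on $\oZ/2p$. A Jordan basis of
$Y^{-1}$, which is the starting point in~\cite{MT}, is obtained at the
end as $\modS e_j$, $\modS w_j$, $\modS m_j$.

Several ingredients come from earlier work. Defining a Fourier transform
by $f(X)\mapsto f(Y^{-1})\dd$, with $\dd$ a delta function, and realizing
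$\tau_+$ by a Gaussian are Cherednik's methods~\cite{Ch}. The space
$\Theta$ corresponds to the summand $\mathcal{R}_{p+1}$ of~\cite{FGST},
whose analogue for the small quantum group appears in~\cite{Kerler}. On
the quantum group side, the modular action has also been computed from
multiplication rules by Faitg~\cite{Faitg}. What we have added is the
combination of the involution~\eqref{S0} with the graph argument of
Proposition~\ref{prop:S}, which removes all computation of $\modS$
outside~$\Tq$.

\end{document}
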